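# A short proof of the kinetic Kato square root theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nyström recently identified the square root domain of the Kolmogorov operator $\partial_t-X\cdot\nabla_Y-\operatorname{div}_X(A\nabla_X)$ with bounded measurable complex accretive coefficients. We give a short, self-contained proof of his theorem. The main new step replaces the $T(b)$ stopping-time argument by a matrix Riccati recursion whose trace telescopes. This works for arbitrary averaging operators, so that ordinary mollification suffices. The proof uses no Rockland operators, singular integrals, dyadic cubes, Poincaré inequality or $H^\infty$-calculus. It does not use the elliptic or parabolic Kato theorem.

## 1. Introduction

### The theorem

Let $G=\mathbb R^m\times\mathbb R^m\times\mathbb R$, with points $z=(X,Y,t)$ and Lebesgue measure. We write $\nabla=\nabla_X$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(G)$. Let $A:G\to\mathbb C^{m\times m}$ be measurable and satisfy, almost everywhere,
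$$|A\zeta|\le a_1|\zeta|,\qquad \operatorname{Re}(A\zeta\cdot\bar\zeta)\ge a_0|\zeta|^2\qquad(\zeta\in\mathbb C^m),\tag{1}$$
where $0<a_0\le a_1<\infty$. Constants $c,C>0$ and those implicit in $\lesssim$ and $\sim$ depend only on $m,a_0,a_1$.

The operator $T=\partial_t-X\cdot\nabla_Y$ is the skew-adjoint generator of the unitary group $e^{sT}u=u(X,Y-sX,t+s)$. Let $\hat u(X,\eta,\tau)$ be the unitary Fourier transform in $(Y,t)$, and put $q=\tau-X\cdot\eta$. Then $T$, $|T|^{1/2}$ and $D_Y^{1/3}=(-\Delta_Y)^{1/6}$ have the multipliers $iq$, $|q|^{1/2}$ and $|\eta|^{1/3}$. Set
$$V=D(\nabla)\cap D(|T|^{1/2}),\qquad E(u)=\|\nabla u\|+\||T|^{1/2}u\|.$$
The Hilbert space $V$ contains $C_c^\infty(G)$, and its norm is equivalent to $\|u\|+E(u)$. On $V$ define
$$\mathfrak t(u,v)=\int iq\,\hat u\,\overline{\hat v},\qquad \mathfrak a(u,v)=\langle A\nabla u,\nabla v\rangle+\mathfrak t(u,v).$$
Let $H=H_A$ be the associated operator. Thus $u\in D(H)$ and $Hu=f\in L^2$ mean that $u\in V$ and $\mathfrak a(u,v)=\langle f,v\rangle$ for all $v\in V$. Let $H^\sharp$ be associated in the same way with the adjoint form $\overline{\mathfrak a(v,u)}$.

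**Theorem 1** (Nyström [13, Theorem 1.1]). *The operators $H$ and $H^\sharp$ are densely defined, maximal accretive and adjoint to each other. Moreover $D(H^{1/2})=D((H^*)^{1/2})=V$, and*
$$\|H^{1/2}u\|\sim E(u)\sim\|(H^*)^{1/2}u\|\qquad(u\in V).$$

### Previous work

The elliptic Kato problem was solved by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian [3]. The parabolic problem was solved by Nyström [12] for time-independent coefficients and by Auscher, Egert and Nyström [2] in general. Ataei, Egert and Nyström [1] gave a simpler parabolic proof.

To my knowledge, [13] contains the only previous proof of Theorem 1. It follows the scheme of [1, 3], which ends with a Carleson measure estimate. That estimate is proved by a dyadic stopping time and a decomposition of $\mathbb C^m$ into cones, as in [3, 8].

Much of [13] is spent on reaching this dyadic setting. It smooths with the heat semigroup of the Rockland operator $\Delta_X^2-T^2$, and compares the fourth root of that operator with $E$. It then passes to averages over Christ's cubes, using a subelliptic Poincaré inequality and a commutator estimate for singular integrals.

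### What is new

The theorem is Nyström's. The contribution here is the proof, which rests on two points.

1. **A $T(b)$ lemma without stopping times (Lemma 2).** A Riccati recursion and two applications of Jensen's inequality replace the stopping time, the cones, the packing argument and the Carleson embedding. The lemma involves no geometry. I have not found this argument in the literature, even for elliptic operators.

2. **A direct principal part approximation (Lemma 5 and Proposition 7).** Since Lemma 2 accepts smooth averages, there is no smoothing to remove. We need only compare $u$ with functions affine in $X$, which takes Plancherel's theorem and one weighted energy estimate.

Several ideas are borrowed, and are reproved below.

- The reduction to a quadratic estimate, the principal part and the resolvent test functions come from [3, 4]. The final duality argument is as in [1, 13].
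- Hidden coercivity is due to Kaplan [9]. The regularization of $\operatorname{sgn}q$ at scale $|\eta|^{2/3}$ and the bound for $D_Y^{1/3}$ are from [13].
- Lemma 5 is a kinetic version of an estimate of Dorronsoro [6]. Lemma 6 uses the familiar Gaffney–Davies weight method.
- Step 2 of Lemma 2 adapts the Bellman function proof of the Carleson embedding theorem [11]; see [5] for matrix convexity in that context.

Apart from the Plancherel and Lax–Milgram theorems, we quote only the basic properties of the square root ([10, §V.3.11], [7, Chapters 3 and 7]). A maximal accretive operator $B$ has a unique maximal accretive square root, $D(B)$ is a core for it, $(B^{1/2})^*=(B^*)^{1/2}$, and
$$B^{1/2}u=\frac2\pi\int_0^\infty(I+\lambda^2B)^{-1}Bu\,d\lambda\qquad(u\in D(B)).\tag{2}$$

## 2. A $T(b)$ lemma

For a Hermitian matrix $B$, write $B[\zeta]=B\zeta\cdot\bar\zeta$, and let $|B|$ be its operator norm.

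In this section $G$ may be any $\sigma$-finite measure space. An *averaging operator* is an integral operator $M$ with a bounded nonnegative kernel such that $M1=1$ everywhere and $\int Mf=\int f$ for $f\ge0$. It acts entrywise on vectors and matrices.

**Lemma 2.** *Let $M_k$, $k\ge1$, be averaging operators with kernels bounded by $L_k$. Put $P_0=I$ and $P_k=M_kP_{k-1}$. Let $\Gamma_k$ be measurable Hermitian $m\times m$ matrix functions with $0\le\Gamma_k\le KI$. For $g\in L^2(G;\mathbb C^m)$ put*
$$N_k(g)=\|g\|^2+\sum_{j=1}^k\int\Gamma_j[P_jg].$$
*Suppose that for every $k\ge1$, every $z\in G$ and every unit vector $\xi\in\mathbb C^m$ there is $g\in L^2(G;\mathbb C^m)$ with*
$$|P_kg(z)-\xi|\le\tfrac12,\qquad L_kN_k(g)\le K.\tag{3}$$
*Then, for all $g\in L^2(G;\mathbb C^m)$,*
$$\sum_{k\ge1}\int\Gamma_k[P_kg]\le80mK^2\|g\|^2.$$

*Proof.* For positive definite $U$ we have
$$U^{-1}[F]=\max_{\zeta\in\mathbb C^m}\big(2\operatorname{Re}(F\cdot\bar\zeta)-U[\zeta]\big),$$
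a maximum of real-linear functions of $(U,F)$. Hence an averaging operator satisfies Jensen's inequality
$$(MU)^{-1}[MF]\le M\big(U^{-1}[F]\big)\tag{4}$$
at every point, whenever $F\in L^2$ and $U$ is bounded and uniformly positive definite.

Define matrix functions by the recursion
$$U_0=I,\qquad W_k=M_kU_{k-1},\qquad U_k=(W_k^{-1}+\Gamma_k)^{-1}.\tag{5}$$
By induction, $(1+kK)^{-1}I\le U_k\le W_k\le I$. Put $\Delta_k=\operatorname{tr}(W_k-U_k)$, so that $|W_k-U_k|\le\Delta_k$.

*Step 1: $|\Gamma_k|\le20K^2\Delta_k$.* By (4), for any $g\in L^2$,
$$W_k^{-1}[P_kg]\le M_k\big(U_{k-1}^{-1}[P_{k-1}g]\big).\tag{6}$$
Add $\Gamma_k[P_kg]$ to both sides and integrate. By induction, $\int U_k^{-1}[P_kg]\le N_k(g)$ for all $k\ge0$. Now (6) and the kernel bound give, for every $z$,
$$W_k(z)^{-1}[P_kg(z)]\le L_kN_{k-1}(g).$$
Let $\xi$ be a unit eigenvector for the largest eigenvalue of $W_k(z)^{-1}$, and take $g$ from (3). The right side is at most $K$. The left side is at least
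$$|W_k(z)^{-1}|\,|P_kg(z)\cdot\bar\xi|^2\ge\tfrac14|W_k(z)^{-1}|.$$
Thus $|W_k^{-1}|\le4K$ and $|U_k^{-1}|\le5K$. The claim follows from
$$\Gamma_k=U_k^{-1}-W_k^{-1}=U_k^{-1}(W_k-U_k)W_k^{-1}.$$

*Step 2: telescoping.* Let $h_k=2m-\operatorname{tr}U_k$. Then $m\le h_k\le2m$, $h_0=m$ and $M_kh_{k-1}=h_k-\Delta_k$. For any $g\in L^2$, inequality (4) with $U=h_{k-1}I$ gives
$$M_k\Big(\frac{|P_{k-1}g|^2}{h_{k-1}}\Big)\ge\frac{|P_kg|^2}{h_k-\Delta_k}\ge\frac{|P_kg|^2}{h_k}+\frac{\Delta_k|P_kg|^2}{4m^2}.$$
Integrating and summing over $k$ yields $\sum_k\int\Delta_k|P_kg|^2\le4m\|g\|^2$. Combine this with Step 1. ∎

The recursion (5) is a Riccati recursion of the kind used in linear-quadratic control. As motivation, think of $U_k(z)^{-1}[\xi]$ as the least local cost $N_k(g)$ of a field $g$ whose average at $z$ is $\xi$. Test functions bound this cost from above.

## 3. The operator

**Lemma 3.** *For $u\in V$ we have $\|D_Y^{1/3}u\|\lesssim E(u)$. There is an isomorphism $S$ of $V$ such that*
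$$E(Su)\lesssim E(u),\qquad\operatorname{Re}\langle u,Su\rangle=\|u\|^2,\qquad\operatorname{Re}\mathfrak a(u,Su)\gtrsim E(u)^2.$$

*Proof.* For $\eta\ne0$ put $\nu=|\eta|^{1/3}$, $e=\eta/|\eta|$ and $\sigma=q/\max(|q|,\nu^2)$. Then $|\sigma|\le1$, and $\sigma$ is Lipschitz in $X$ with $\nabla\sigma=-\nu e\,1_{\{|q|<\nu^2\}}$.

For almost every $(\eta,\tau)$, the function $f=\hat u(\cdot,\eta,\tau)$ belongs to $W^{1,2}(\mathbb R^m)$. Integration by parts in $X$ gives
$$\nu^2\int_{|q|<\nu^2}|f|^2=\nu\int\sigma\,e\cdot\nabla|f|^2\le\frac{\nu^2}2\int|f|^2+2\int|\nabla f|^2.$$
We have $q\sigma\ge0$ everywhere, and $q\sigma=|q|$ where $|q|\ge\nu^2$. Therefore
$$\nu^2\int|f|^2\le4\int|\nabla f|^2+2\int q\sigma|f|^2.$$
Integrate in $(\eta,\tau)$ and use $q\sigma\le|q|\le q\sigma+\nu^2$. With $\mathfrak s(u)=\int q\sigma|\hat u|^2$, this gives
$$\|D_Y^{1/3}u\|^2+E(u)^2\lesssim\|\nabla u\|^2+\mathfrak s(u)\le E(u)^2,\tag{7}$$
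which proves the first assertion.

Define $\widehat{Ju}=i\sigma\hat u$. Then $J$ is a skew-adjoint contraction on $L^2$ that commutes with $|T|^{1/2}$. The product rule gives $\|\nabla Ju\|\le\|\nabla u\|+\|D_Y^{1/3}u\|$, so $J$ is bounded on $V$ and $E(Ju)\lesssim E(u)$. Also $\mathfrak t(u,Ju)=\mathfrak s(u)$ and $\operatorname{Re}\mathfrak t(u,u)=0$.

Let $S=I+\theta J$ with $0<\theta\le a_0/2$. By Young's inequality and (7),
$$\begin{aligned}\operatorname{Re}\mathfrak a(u,Su)&\ge a_0\|\nabla u\|^2+\theta\,\mathfrak s(u)-C\theta\|\nabla u\|E(u)\\&\ge\tfrac{a_0}2\|\nabla u\|^2+\theta\,\mathfrak s(u)-C\theta^2E(u)^2\ \ge\ (c\theta-C\theta^2)E(u)^2.\end{aligned}$$
Fix $\theta$ so small that $C\theta\le c/2$ and $\theta\|J\|_{V\to V}\le1/2$. ∎

**Lemma 4.** *The operator $H$ is maximal accretive, $D(H)$ is dense in $V$, and $H^\sharp=H^*$. The operators*
$$R_\lambda=(I+\lambda^2H)^{-1},\qquad Q_\lambda=\lambda HR_\lambda=\lambda^{-1}(I-R_\lambda)\qquad(\lambda>0)$$
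*satisfy*
$$\|Q_\lambda f\|+E(R_\lambda f)\lesssim E(f)\qquad(f\in V).\tag{8}$$

*Proof.* The form $\langle u,Sv\rangle+\mathfrak a(u,Sv)$ is bounded and coercive on $V$, and $S$ is invertible. By Lax–Milgram, $u\mapsto\langle u,\cdot\rangle+\mathfrak a(u,\cdot)$ is an isomorphism of $V$ onto its antidual $V'$. The preimage of the dense subspace $L^2\subset V'$ is $D(H)$. Hence $D(H)$ is dense in $V$, and $I+H$ is onto $L^2$. Since $H$ is accretive, it is maximal accretive.

The reflection $(X,Y,t)\mapsto(X,-Y,-t)$ preserves $V$ and $E$ and changes the sign of $\mathfrak t$. It therefore conjugates $H^\sharp$ to $H_{\tilde A}$, where $\tilde A(X,Y,t)=A(X,-Y,-t)^*$ again satisfies (1). So $H^\sharp$ is maximal accretive too. By definition $H^\sharp\subset H^*$. Equality follows because $I+H^\sharp$ is onto and $I+H^*$ is injective.

Finally, $h=f-R_\lambda f$ satisfies
$$\lambda^{-2}\langle h,v\rangle+\mathfrak a(h,v)=\mathfrak a(f,v)\qquad(v\in V).\tag{9}$$
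Taking $v=Sh$ gives $\lambda^{-2}\|h\|^2+E(h)^2\lesssim E(f)E(h)$, and (8) follows. ∎

## 4. Approximation by affine functions

### Rescaling

For $z=(X,Y,t)$ and $w=(x,y,s)$ put
$$z\circ w=(X+x,\ Y+y-sX,\ t+s),\qquad\delta_\lambda w=(\lambda x,\lambda^3y,\lambda^2s).$$
This is a group law whose left and right translations preserve Lebesgue measure. Each $\delta_\lambda$ is an automorphism with Jacobian $\lambda^n$, where $n=4m+2$. Write
$$u_{z,\lambda}(w)=u(z\circ\delta_\lambda w).$$
The map $u\mapsto\lambda^{n/2}u_{z,\lambda}$ is unitary on $L^2$. We have $\nabla(u_{z,\lambda})=\lambda(\nabla u)_{z,\lambda}$. Since $e^{sT}$ is right translation by $(0,0,s)$, we also have $T(u_{z,\lambda})=\lambda^2(Tu)_{z,\lambda}$. Consequently, with corresponding domains,
$$E(u_{z,\lambda})=\lambda^{1-n/2}E(u),\qquad H_{A_{z,\lambda}}u_{z,\lambda}=\lambda^2(H_Au)_{z,\lambda}.\tag{10}$$
The matrix $A_{z,\lambda}$ satisfies (1).

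### The averages

Let $B_r=\{|x|\le r,\ |y|\le r^3,\ |s|\le r^2\}$, and fix a smooth probability density $\phi$ supported in $B_{1/2}$. Then
$$M_kf(z)=\int f_{z,2^k}(w)\,\phi(w)\,dw\qquad(k\ge1)$$
is an averaging operator with kernel bounded by $L_k=2^{-kn}\|\phi\|_\infty$. The product $P_k=M_k\cdots M_1$ is given by $P_kf(z)=\int f_{z,2^k}\,p_k\,dw$, where
$$p_1=\phi,\qquad p_k(w)=\int\phi\big(w\circ(\delta_{1/2}w')^{-1}\big)\,p_{k-1}(w')\,dw'.$$
Since $B_{1/2}\circ B_{1/2}\subset B_1$, induction shows that $p_k$ is a smooth probability density supported in $B_1$. It is an average of translates of $\phi$ by elements of a fixed compact set, so $\|\nabla p_k\|_\infty\lesssim1$. Integration by parts gives, for $u\in V$ and every $z$,
$$P_k\nabla u(z)=-2^{-k}\int u_{z,2^k}\,\nabla p_k\,dw.\tag{11}$$

For $w=(x,y,s)$ and $\zeta\in\mathbb C^m$, put $\ell_\zeta(w)=x\cdot\zeta$. Put $\varrho(w)=1+|w|^2$, where $|w|$ is the Euclidean norm.

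**Lemma 5.** *For a Borel representative of $u\in V$, define the remainder $r_{k,z}$ by*
$$u_{z,2^k}=u(z)+2^k\ell_{P_k\nabla u(z)}+r_{k,z}.\tag{12}$$
*Then, for every $w\in G$,*
$$\sum_{k\ge1}4^{-k}\int|r_{k,z}(w)|^2\,dz\lesssim\varrho(w)^2E(u)^2.$$

*Proof.* Let $\Lambda$ run over the three Fourier multipliers $(-\Delta_X)^{1/2}$, $|T|^{1/2}$ and $D_Y^{1/3}$. Put
$$\beta(\lambda)=\sum_\Lambda\|\min(1,\lambda^2\Lambda^2)u\|.$$
We have $\sum_k4^{-k}\min(1,4^kr^2)^2\lesssim r^2$ for $r\ge0$. Plancherel's theorem and Lemma 3 therefore give
$$\sum_k4^{-k}\beta(2^k)^2\lesssim\sum_\Lambda\|\Lambda u\|^2\lesssim E(u)^2.\tag{13}$$

Let $\mu$ be a compactly supported complex measure on $G$ that annihilates $1$ and every $\ell_\zeta$. We claim that
$$\Big\|\int u(\,\cdot\circ\delta_\lambda w)\,d\mu(w)\Big\|\lesssim\beta(\lambda)\int\varrho\,d|\mu|.\tag{14}$$
Right translation is a product of three unitary operators:
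$$u(\,\cdot\circ\delta_\lambda w)=e^{\lambda x\cdot\nabla}\,e^{\lambda^3(y+sx)\cdot\nabla_Y}\,e^{\lambda^2sT}u.$$
Using $|e^{iab}-1|\le(2+|a|)\min(1,|b|)$ and $\min(1,r^3)\le\min(1,r^2)$, we obtain
$$\begin{aligned}\|u(\,\cdot\circ\delta_\lambda w)-e^{\lambda x\cdot\nabla}u\|&\le\|e^{\lambda^3(y+sx)\cdot\nabla_Y}u-u\|+\|e^{\lambda^2sT}u-u\|\\&\lesssim\varrho(w)\beta(\lambda).\end{aligned}$$
It remains to estimate $\int e^{\lambda x\cdot\nabla}u\,d\mu(w)$. This is a Fourier multiplier in $X$ applied to $u$. By Taylor's formula and the vanishing moments, its symbol satisfies
$$\Big|\int e^{i\lambda x\cdot\xi}\,d\mu(w)\Big|\le\min(1,\lambda^2|\xi|^2)\int\varrho\,d|\mu|.$$
This proves (14).

Now fix $k$ and $w=(x,y,s)$. By (11), $r_{k,z}(w)=\int u_{z,2^k}\,d\mu$, where $\mu$ is defined by
$$\int f\,d\mu=f(w)-f(0)+\int f(w')\,x\cdot\nabla p_k(w')\,dw'.$$
This measure does not depend on $z$. It annihilates $1$ and every $\ell_\zeta$, by integration by parts, and $\int\varrho\,d|\mu|\lesssim\varrho(w)$. Apply (14) and then (13). ∎

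## 5. The principal part

Let $\kappa=\min(\frac12,\sqrt{a_0}/a_1)$ and $\varepsilon=\kappa/(m+3)$. Define the probability density
$$\omega(w)=c_\varepsilon\,\varrho(\delta_\varepsilon w)^{-m-3}.$$
Since $|\nabla\varrho|\le\varrho$, $|T\varrho|\le\varrho$ and $\dim G=2m+1$, we have
$$|\nabla\omega|\le\kappa\omega,\qquad|T\omega|\le\kappa\omega,\qquad\int\varrho^2\omega\lesssim1.\tag{15}$$
Write $\|f\|_\omega^2=\int|f|^2\omega$. The space $L^2(\omega)$ contains $1$ and every $\ell_\zeta$, and $L^2$ embeds continuously and densely in it.

**Lemma 6.** *For every $A$ satisfying (1), the operator $Q_1=I-R_1$ extends to $L^2(\omega)$ with norm $\lesssim1$. The extension annihilates constants.*

*Proof.* We first check that $\omega v$ is an admissible test function when $v\in V$. We have $\|e^{sT}\omega-\omega\|_\infty\lesssim\min(1,|s|)$ and
$$e^{sT}(\omega v)-\omega v=(e^{sT}\omega)(e^{sT}v-v)+(e^{sT}\omega-\omega)v.$$
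By Plancherel, $\int_{\mathbb R}\|e^{sT}v-v\|^2s^{-2}ds=2\pi\||T|^{1/2}v\|^2$ for all $v\in L^2$, with infinite values allowed. Hence multiplication by $\omega$ is bounded on $D(|T|^{1/2})$, and so on $V$.

For $v\in D(T)$, the displayed identity gives $T(\omega v)=\omega Tv+(T\omega)v$. As $T$ is skew-adjoint,
$$2\operatorname{Re}\mathfrak t(v,\omega v)=-\int(T\omega)|v|^2.$$
Both sides are continuous on $D(|T|^{1/2})$, in which $D(T)$ is dense. So this equality holds for all $v\in V$.

Suppose now that $v\in V$, that $f,F$ are square integrable, and that
$$\langle v,\varphi\rangle+\mathfrak a(v,\varphi)=\langle f,\varphi\rangle+\langle F,\nabla\varphi\rangle\qquad(\varphi\in V).$$
Take $\varphi=\omega v$ and real parts. By (15),
$$\begin{aligned}(1-\tfrac\kappa2)\|v\|_\omega^2+a_0\|\nabla v\|_\omega^2\le{}&\kappa a_1\|\nabla v\|_\omega\|v\|_\omega+\|f\|_\omega\|v\|_\omega\\&+\|F\|_\omega\big(\|\nabla v\|_\omega+\kappa\|v\|_\omega\big).\end{aligned}$$
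The first term on the right is at most $\frac12(\|v\|_\omega^2+a_0\|\nabla v\|_\omega^2)$. It follows that
$$\|v\|_\omega\lesssim\|f\|_\omega+\|F\|_\omega.\tag{16}$$
With $F=0$, this bounds $R_1$, and hence $Q_1$, on $L^2(\omega)$.

For $\chi\in C_c^\infty(G)$, (9) and (16) give $\|Q_1\chi\|_\omega\lesssim\|T\chi\|_\omega+\|\nabla\chi\|_\omega$. Fix $\chi$ with $\chi(0)=1$ and apply this to $\chi_{0,\lambda}$. As $\lambda\to0$, these functions tend to $1$ in $L^2(\omega)$, while $T(\chi_{0,\lambda})$ and $\nabla(\chi_{0,\lambda})$ tend to $0$ uniformly. Thus $Q_11=0$. ∎

**Proposition 7.** *There are continuous Hermitian matrix functions $\Gamma_k$, with $0\le\Gamma_k\le CI$, such that for all $u\in V$*
$$\sum_{k\ge1}\bigg|\,\|Q_{2^k}u\|-\Big(\int\Gamma_k[P_k\nabla u]\Big)^{1/2}\bigg|^2\lesssim E(u)^2.$$

*Proof.* Fix $k$ and put $\lambda=2^k$. Let $Q^z$ be the operator of Lemma 6 for the coefficients $A_{z,\lambda}$. By (10),
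$$Q^z(f_{z,\lambda})=\lambda\,(Q_\lambda f)_{z,\lambda}\qquad(f\in L^2).\tag{17}$$
Define $\Gamma_k(z)$ as the Gram matrix given by
$$\Gamma_k(z)[\zeta]=\|Q^z\ell_\zeta\|_\omega^2\qquad(\zeta\in\mathbb C^m).$$
Lemma 6 gives $0\le\Gamma_k\le CI$. By (17) and the strong continuity of translations, $z\mapsto Q^z$ is strongly continuous on $L^2$. By density and the uniform bound, it is strongly continuous on $L^2(\omega)$. Hence $\Gamma_k$ is continuous.

Apply $\lambda^{-1}Q^z$ to (12). The constant term disappears, and (17) gives
$$(Q_\lambda u)_{z,\lambda}=Q^z\ell_{P_k\nabla u(z)}+\lambda^{-1}Q^zr_{k,z}.$$
Therefore
$$\Big|\,\|(Q_\lambda u)_{z,\lambda}\|_\omega-\big(\Gamma_k(z)[P_k\nabla u(z)]\big)^{1/2}\Big|\lesssim\lambda^{-1}\|r_{k,z}\|_\omega.$$
Right translations preserve measure and $\int\omega=1$, so $\int\|f_{z,\lambda}\|_\omega^2\,dz=\|f\|^2$ for $f\in L^2$. By the triangle inequality in $L^2(dz)$, the $k$-th term in the proposition is thus at most
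$$C\,4^{-k}\iint|r_{k,z}(w)|^2\,dz\,\omega(w)\,dw.$$
Sum over $k$, using Lemma 5 and (15). ∎

## 6. The quadratic estimate

**Proposition 8.** *For all $u\in V$,*
$$\int_0^\infty\|Q_\lambda u\|^2\,\frac{d\lambda}\lambda\lesssim E(u)^2.$$

*Proof.* We verify (3) for the operators $M_k$ of Section 4 and the matrices $\Gamma_k$ of Proposition 7.

Fix $\chi\in C_c^\infty(G)$ equal to $1$ near $B_1$. Given $k$, $z$ and a unit vector $\xi$, put $\lambda=2^k$ and define $f$ by $f_{z,\lambda}=\lambda\chi\ell_\xi$. Then $P_k\nabla f(z)=\xi$, and $E(f)\lesssim\lambda^{n/2}$ by (10).

Let $b=R_{\alpha\lambda}f$ with $\alpha>0$. By (8), uniformly in $\alpha$,
$$E(b)\lesssim\lambda^{n/2},\qquad\frac{\|f-b\|}{\alpha\lambda}=\alpha\lambda\|Hb\|=\|Q_{\alpha\lambda}f\|\lesssim\lambda^{n/2}.$$
By (11) and Cauchy–Schwarz,
$$|P_k\nabla b(z)-\xi|\lesssim\lambda^{-1-n/2}\|b-f\|\lesssim\alpha.$$
Fix $\alpha$, depending only on $m,a_0,a_1$, so that the left side is at most $\frac12$.

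Since $b\in D(H)$ and the resolvents $R_{2^j}$ are contractions, $\|Q_{2^j}b\|\le2^j\|Hb\|$. Proposition 7 applied to $b$ gives
$$N_k(\nabla b)\lesssim E(b)^2+\sum_{j=1}^k\|Q_{2^j}b\|^2\lesssim E(b)^2+\lambda^2\|Hb\|^2\lesssim\lambda^n.$$
As $L_k\lesssim\lambda^{-n}$, condition (3) holds with $g=\nabla b$ and $K\lesssim1$.

Now let $u\in V$. Proposition 7 and Lemma 2 with $g=\nabla u$ give
$$\sum_{k\ge1}\|Q_{2^k}u\|^2\lesssim E(u)^2.$$
This holds for every $A$ satisfying (1). Applying it to $A_{0,r}$ and $u_{0,r}$ and using (10), we get $\sum_{k\ge1}\|Q_{2^kr}u\|^2\lesssim E(u)^2$ for all $r>0$. Integrate against $dr/r$ over $[r_0,2r_0]$ and let $r_0\to0$. ∎

## 7. Proof of Theorem 1

The first sentence of the theorem was proved with Lemma 4.

**Upper bound.** Put $\Psi_\lambda=R_\lambda(I-R_\lambda)$. The resolvent identity gives $\lambda\partial_\lambda R_\lambda=-2\Psi_\lambda$, and hence
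$$\partial_\lambda\big[\lambda(2R_\lambda^2-R_\lambda)\big]=R_\lambda-8\Psi_\lambda R_\lambda.$$
Apply this to $Hu$, where $u\in D(H)$, and integrate over $(0,\infty)$. The boundary terms vanish, since $\|\lambda R_\lambda Hu\|\le\min(\lambda\|Hu\|,2\|u\|/\lambda)$. So (2) becomes
$$H^{1/2}u=\frac{16}\pi\int_0^\infty\Psi_\lambda Q_\lambda u\,\frac{d\lambda}\lambda.\tag{18}$$

By accretivity, $2R_\lambda-I=(I-\lambda^2H)(I+\lambda^2H)^{-1}$ is a contraction. So is its square $I-4\Psi_\lambda$. Expanding $\|g-4\Psi_\lambda^*g\|^2\le\|g\|^2$ for $g\in L^2$ gives
$$\|\Psi_\lambda^*g\|^2\le\tfrac12\operatorname{Re}\langle\Psi_\lambda g,g\rangle=-\tfrac14\lambda\,\partial_\lambda\operatorname{Re}\langle R_\lambda g,g\rangle.$$
Since $0\le\operatorname{Re}\langle R_\lambda g,g\rangle\le\|g\|^2$, it follows that
$$\int_0^\infty\|\Psi_\lambda^*g\|^2\,\frac{d\lambda}\lambda\le\tfrac14\|g\|^2.$$
Pair (18) with $g$, and use Cauchy–Schwarz and Proposition 8. This gives $\|H^{1/2}u\|\lesssim E(u)$ on $D(H)$.

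As $D(H)$ is dense in $V$ and $H^{1/2}$ is closed, we have $V\subset D(H^{1/2})$ and the bound holds on $V$. By the reflection in the proof of Lemma 4, the same is true for $H^*$.

**Lower bound.** Let $u\in D(H)$. Then $Su\in V\subset D((H^*)^{1/2})$. Lemma 3 and the upper bound for $H^*$ give
$$E(u)^2\lesssim\operatorname{Re}\langle Hu,Su\rangle=\operatorname{Re}\langle H^{1/2}u,(H^*)^{1/2}Su\rangle\lesssim\|H^{1/2}u\|\,E(u).$$
Thus $\|H^{1/2}u\|\sim E(u)$ on $D(H)$.

**Domains.** The spaces $V$ and $D(H^{1/2})$ are complete and embed continuously in $L^2$. Both contain $D(H)$ as a dense subspace, and their norms are equivalent there. Hence they coincide, and $\|H^{1/2}u\|\sim E(u)$ on all of $V$. The reflection gives the same conclusion for $H^*$. ∎
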